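\documentclass{article}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\def\vertex{\circle*{0.35}}

\begin{document}

\begin{center}
{\Large {\bf The complexity of recognizing\\ perfectly contractile graphs}}

\vspace{1.5em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small {\bf Abstract.} A graph is perfectly contractile if each of its
induced subgraphs can be turned into a clique by contracting even pairs.
Everett and Reed conjectured that these are the graphs with no odd hole, no
antihole of length at least $5$ and no odd prism, a class that Maffray and
Trotignon recognize in polynomial time. We prove that recognizing perfectly
contractile graphs is $\Pi_2^p$-complete, even inside that class, and that
finding a contraction sequence is NP-hard even when the graph is known to be
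perfectly contractile. We also prove that recognizing Meyniel's quasi-parity
graphs and strict quasi-parity graphs is coNP-complete, which answers a
question of Maffray. A related construction disproves the conjecture of
Maffray and Thomas that every bipartisan graph is a quasi-parity graph.
\end{quote}

\section{Introduction}

A graph is \emph{perfect} if the chromatic number $\chi$ equals the clique
number $\omega$ in each of its induced subgraphs. A \emph{hole} is an induced
cycle of length at least $4$, and an \emph{antihole} is its complement.
Throughout, ``contains'' means ``contains as an induced subgraph''.
Chudnovsky, Robertson, Seymour and Thomas \cite{CRST} proved that the perfect
graphs are exactly the \emph{Berge graphs}, those that contain neither an odd
hole nor an odd antihole. They can be recognized in polynomial time
\cite{CCLSV}.

Two non-adjacent vertices form an \emph{even pair} if no chordless path
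between them has an odd number of edges. To \emph{contract} the pair is to
replace it by one vertex whose neighbourhood is the union of the two
neighbourhoods. Fonlupt and Uhry \cite{FU} showed that this preserves
perfection and the chromatic number. So a sequence of even-pair contractions
that ends with a clique yields an optimal coloring. In general graphs it is
coNP-complete to decide whether a pair is even \cite{Bien}. In Berge graphs
this takes polynomial time: add a vertex adjacent to just the two given
vertices, and test whether the graph is still Berge.

These facts have led to three classes of perfect graphs. Following Meyniel
\cite{Mey}, $G$ is a \emph{strict quasi-parity} graph if each induced subgraph
of $G$ other than a clique has an even pair. It is a \emph{quasi-parity} graph
if, for each induced subgraph $H$ with at least two vertices, $H$ or
$\overline H$ has an even pair. Following Bertschi \cite{Ber}, $G$ is
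\emph{even-contractile} if some sequence of even-pair contractions (possibly
empty) turns it into a clique, and \emph{perfectly contractile} if all its
induced subgraphs are even-contractile. Perfectly contractile graphs are
strict quasi-parity graphs, and these are quasi-parity graphs. See
\cite{survey} for a survey.

A \emph{prism} is made of two disjoint triangles linked by three disjoint
paths, with no further edge. It is \emph{odd} or \emph{even} if the three
paths are all odd or all even. Let ${\cal A}'$ be the class of graphs that
contain no odd hole, no antihole of length at least $5$ and no odd prism. Let
$\cal A$ consist of the members of ${\cal A}'$ that contain no prism at all.
Every perfectly contractile graph is in ${\cal A}'$ \cite{LMR97}.

\begin{conjecture}[Everett and Reed, see \cite{survey}]\label{conj:er}
Every graph in ${\cal A}'$ is perfectly contractile.
\end{conjecture}

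\begin{theorem}[Maffray and Trotignon \cite{MT06}]\label{thm:mt}
Every graph in $\cal A$ is perfectly contractile.
\end{theorem}

The conjecture holds for planar graphs \cite{LMR97} and for claw-free graphs
\cite{LM98}. Abrishami, Chudnovsky and Tang \cite{ACT} proved that a graph in
${\cal A}'$ with no balanced skew partition is a clique or has an even pair.
Maffray and Trotignon \cite{MT05} gave a polynomial-time recognition algorithm
for ${\cal A}'$, which under the conjecture would recognize the perfectly
contractile graphs. Our main result is that this last problem is in fact
complete for the second level of the polynomial hierarchy.

\begin{theorem}\label{thm:pc}
Deciding whether a graph is perfectly contractile is $\Pi_2^p$-complete, even
for graphs in ${\cal A}'$.
\end{theorem}

The proof shows in particular that Conjecture~\ref{conj:er} fails, and the
theorem shows that it cannot be repaired by forbidding more graphs. Indeed,
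suppose that the perfectly contractile graphs are those that contain no member
of some family $\cal F$, where membership in $\cal F$ can be decided, or
merely certified, in polynomial time. Then their recognition is in coNP, and
so $\mbox{NP}=\mbox{coNP}$. The same reduction shows that the coloring method
behind the definition cannot be carried out efficiently.

\begin{theorem}\label{thm:ec}
Deciding whether a Berge graph is even-contractile is NP-complete, even for
graphs in ${\cal A}'$. Unless $\mbox{\rm P}=\mbox{\rm NP}$, no polynomial-time
algorithm finds, in every perfectly contractile graph, a sequence of even-pair
contractions that ends with a clique.
\end{theorem}

Maffray \cite{AIM} asked whether Meyniel's two classes can be recognized in
polynomial time. For planar strict quasi-parity graphs the answer is yes
\cite{LMR01}. We settle the general question.

\begin{theorem}\label{thm:qp}
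Recognizing quasi-parity graphs and recognizing strict quasi-parity graphs are
coNP-complete problems, even for graphs in ${\cal A}'$ with $\omega\le 7$.
Every class that lies between the perfectly contractile graphs and the
quasi-parity graphs is coNP-hard to recognize on such inputs.
\end{theorem}

Our last result concerns two conjectures that arose from the search for a
shorter proof of the theorem of \cite{CRST}. A prism is \emph{long} if it has
at least seven vertices. The \emph{double diamond} consists of two copies of
$K_4\setminus e$ and four edges that join corresponding vertices. A graph is
\emph{bipartisan} if neither it nor its complement contains an odd hole, a
long prism, the double diamond or the line-graph $L(K_{3,3}\setminus e)$.
Maffray and Thomas conjectured that bipartisan graphs are quasi-parity graphs
(see \cite{BMT}, and see \cite{CS} for the use of even pairs in that proof).
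Two cliques form an \emph{odd pair} if every chordless path between them with
no interior vertex in their union is odd; in particular they are disjoint.
Burlet, Maffray and Trotignon \cite{BMT} conjectured that for every Berge
graph $G$ with at least two vertices, $G$ or $\overline G$ has an even pair or
an odd pair of maximal cliques. Both conjectures are false.

\begin{theorem}\label{thm:bip}
There is a self-complementary bipartisan graph on $144$ vertices that has no
even pair and no odd pair of maximal cliques.
\end{theorem}

All our graphs are built around a skew partition, as explained in
Section~\ref{sec:layout}. Section~\ref{sec:cons} gives a general construction
of graphs in ${\cal A}'$, and Sections~\ref{sec:odd} and~\ref{sec:contract}
study their even pairs. The reductions are in Sections~\ref{sec:qp}
and~\ref{sec:pc}. Section~\ref{sec:bip}, which needs only
Section~\ref{sec:layout}, proves Theorem~\ref{thm:bip}.


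\section{Heads and tails}
\label{sec:layout}

Two disjoint sets of vertices are \emph{complete} to each other if all edges
between them are present, and \emph{anticomplete} if none is. A vertex $y$
\emph{dominates} a vertex $x\ne y$ if $N(x)\subseteq N(y)\cup\{y\}$.
\emph{Twins} are adjacent vertices that dominate each other. A \emph{star} is
a set of vertices, one of which is adjacent to all the others.

A \emph{layout} of a graph is a partition of its vertices into possibly empty
sets, called \emph{heads} and \emph{tails}, such that the heads are pairwise
complete and the tails are pairwise anticomplete. A layout with two heads and
two tails, all non-empty, is a \emph{skew partition} in the sense of Chv\'atal
\cite{Chv}. The double split graphs of \cite{CRST} are also defined by a
layout. We say that a tail $D$ is \emph{tight} to a head $Y$ if at most one
vertex of $D$ is not complete to $Y$.

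Call a graph \emph{solid} if it or its complement is a prism or a hole of
length at least $5$. The following properties are well known.

\begin{lemma}\label{lem:solid}
Let $F$ be a solid graph. Then:
\begin{enumerate}
\item every vertex has at least two neighbours and two non-neighbours;
\item $F$ has no skew partition;
\item if $S$ is empty or a star, then $F\setminus S$ is connected;
\item no vertex dominates another.
\end{enumerate}
\end{lemma}
\emph{Proof.} Items 1 and 2 are invariant under complementation, so for these
let $F$ be a hole or a prism. Item 1 is clear. In such a graph, the union of
two non-empty sets that are complete to each other is a star, or a hole of
length $4$ made of two paths of the prism. Removing it leaves a connected
graph, which gives item 2.

Item 3 follows from item 2 when $|S|\ge2$. If $|S|\le1$ and $F\setminus S$ is
disconnected, then by item 1 we can enlarge $S$ to an edge whose removal
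disconnects $F$, a contradiction. Finally, if $y$ dominates $x$, then by item
1 the star $N(x)\cup\{y\}$ separates $x$ from some other vertex, contrary to
item 3. $\Box$

\begin{lemma}\label{lem:layout}
Let $F$ be a solid induced subgraph of a graph with a layout, and suppose that
$F$ meets at least two tails. Then $F$ meets exactly one head $Y$, and $F$ has
at most one vertex in each tail that is tight to $Y$.
\end{lemma}
\emph{Proof.} The first assertion holds because $F$ is connected and has no
skew partition. Suppose that $F$ has two vertices in a tail that is tight to
$Y$. One of them, $d$, is complete to $Y$. The star $\{d\}\cup(Y\cap V(F))$
separates the other one from the vertices of $F$ in the other tails, a
contradiction. $\Box$


\section{A construction of graphs in class ${\cal A}'$}
\label{sec:cons}

A \emph{scheme} $\Sigma$ is a finite set of \emph{cells}, partitioned into
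\emph{blocks}, with the following data. Each cell has one or two \emph{keys}.
A block whose cells all have one key may have one further key, its \emph{spare
key}, which belongs to no cell. Each cell $c$ has three sets of keys
$L_1(c),L_2(c),L_3(c)$, called its \emph{locks}. We require that:
\begin{itemize}
\item[(S1)] the locks of $c$ contain no key of the block of $c$, and each
other block has keys in at most one of the three locks of $c$;
\item[(S2)] no lock contains two keys of the same cell, and a lock that
contains a spare key contains no other key.
\end{itemize}

The graph $G(\Sigma)$ is defined as follows (see Figure~\ref{fig:cell}). For
each block $i$, take two adjacent vertices $a^i_1,a^i_2$. For each cell $c$ of
this block, take a set $D_c=\{m^c_1,m^c_2,b^c_1,b^c_2,b^c_3\}$, with a
triangle on $b^c_1,b^c_2,b^c_3$ and with the edges $a^i_sm^c_s$ and
$m^c_sb^c_s$ for $s=1,2$. Each key of $c$ is a vertex adjacent to $b^c_3$. The
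spare key, if there is one, is a triangle. These are the vertices of the
block, and there is no other edge among them. Let $Y_i$ consist of
$a^i_1,a^i_2$ and the vertices of all keys of the block.

The sets $Y_i$ are pairwise complete and the sets $D_c$ are pairwise
anticomplete; they are the heads and the tails of a layout. A head $Y_i$ and a
tail $D_c$ from different blocks are called \emph{foreign} to each other. We
put all edges between them, except that for $s=1,2,3$ the vertex $b^c_s$ is
anticomplete to every key in $L_s(c)$. Superscripts will be dropped when they
are clear from the context.

\begin{figure}[htb]
\unitlength=0.45cm
\begin{center}
\begin{picture}(10,6)(0,-1)
\multiput(0,0)(5,0){3}{\vertex}
\multiput(0,4)(5,0){3}{\vertex}
\multiput(2,2)(3,0){3}{\vertex}
\multiput(0,0)(0,4){2}{\line(1,0){10}}
\multiput(0,0)(10,0){2}{\line(0,1){4}}
\put(2,2){\line(1,0){6}}
\multiput(0,0)(8,2){2}{\line(1,1){2}}
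\multiput(0,4)(8,-2){2}{\line(1,-1){2}}
\put(0,4.7){\makebox(0,0){$a_1$}}
\put(5,4.7){\makebox(0,0){$m_1$}}
\put(10,4.7){\makebox(0,0){$b_1$}}
\put(0,-0.7){\makebox(0,0){$a_2$}}
\put(5,-0.7){\makebox(0,0){$m_2$}}
\put(10,-0.7){\makebox(0,0){$b_2$}}
\put(2.3,2.6){\makebox(0,0){$t$}}
\put(5,2.6){\makebox(0,0){$r$}}
\put(7.6,2.6){\makebox(0,0){$b_3$}}
\end{picture}
\end{center}
\caption{The prism $P(r,t)$. The vertex $t$ lies in a tail of another block.}
\label{fig:cell}
\end{figure}

The following facts are immediate from the definition and (S1).
\begin{itemize}
\item[(P1)] Every tail is tight to every foreign head.
\item[(P2)] The vertices $a^i_1,a^i_2$ are adjacent to all vertices outside
block $i$, and $m^c_1,m^c_2$ are complete to every foreign head.
\item[(P3)] If $r$ is a key of $c$, and $t$ is a neighbour of $r$ in a foreign
tail, then $D_c\cup\{a_1,a_2,r,t\}$ induces an even prism $P(r,t)$ on nine
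vertices.
\item[(P4)] If $c$ is in block $i$, $s\in\{1,2\}$, and $v$ is a vertex of a
key in $L_s(c)$, then $a^i_s$-$v$-$b^c_3$-$b^c_s$ is a chordless path of
length $3$.
\end{itemize}

The idea is this. The even pairs of $P(r,t)$ inside the block are
$\{a_1,b_1\}$ and $\{a_2,b_2\}$, and by (P4) the locks $L_1(c)$ and $L_2(c)$
spoil them. Once all keys of one of these locks have been removed, we can
contract the corresponding pair and then remove the key of $c$. This may in
turn unlock other cells.

\begin{lemma}\label{lem:aprime}
For every scheme $\Sigma$, the graph $G(\Sigma)$ is in ${\cal A}'$.
\end{lemma}
\emph{Proof.} Suppose that $G(\Sigma)$ contains a graph $F$ that is an odd
hole, an antihole of length at least $5$ or an odd prism. Then $F$ is solid,
claw-free and not bipartite. We use Lemma~\ref{lem:solid} freely.

We first show that $F$ lies in the union of one block $i$ and a stable set
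$T\subseteq V(F)$ of vertices from tails foreign to $Y_i$. If $F$ meets two
tails, this follows from Lemma~\ref{lem:layout} and (P1). So suppose that $F$
meets no tail other than $D_c$, where $c$ is in block $i$, and let $j\ne i$.
Two adjacent vertices of $Y_j\cap V(F)$ would be twins in $F$, so this set is
stable. By (P1), of any two of its vertices one would dominate the other. So
it has at most one vertex. Such a vertex would have at most one non-neighbour
in $F$. Hence $F$ misses $Y_j$, and we can take $T=\emptyset$.

Suppose that $F$ has no vertex $m^c_1,m^c_2,b^c_1$ or $b^c_2$ with $c$ in
block $i$. Then $V(F)\setminus Y_i$ is stable. So is $V(F)\cap Y_i$, since $F$
has no twins. Thus $F$ is bipartite, a contradiction. So $F$ has such a
vertex, for some cell $c$.

It follows that $F$ contains $a^i_1$ or $a^i_2$. Otherwise $m^c_1,m^c_2$ have
too few neighbours to be in $F$, and then $b^c_1$ or $b^c_2$ is a vertex of
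$F$ whose neighbourhood is a clique. Hence $S=T\cup(V(F)\cap\{a^i_1,a^i_2\})$
is a star. So $F\setminus S$ is connected, and it consists of vertices of
$D_c$ and keys of $c$. If it contains two keys, then by connectivity it
contains $b^c_3$ and one of $b^c_1,b^c_2$, which gives a claw. So $F$ contains
at most one key $r$. Every vertex of $T$ is adjacent in $F$ to $r$, since
otherwise it is dominated by $a^i_1$ or $a^i_2$. Hence $|T|\le1$, and $F$ is
an induced subgraph of the even prism on nine vertices. But that prism is in
${\cal A}'$. $\Box$


\section{Pairs that are not even}
\label{sec:odd}

Let $C$ be a set of cells that meets at least two blocks. A \emph{core} on $C$
is a set $K$ that consists of, for each $c\in C$, the tail $D_c$, one key of
$c$, and the vertices $a_1,a_2$ of the block of $c$.

\begin{lemma}\label{lem:core}
Let $x,y$ be non-adjacent vertices of a core $K$. Then some odd chordless path
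inside $K$ joins $x$ to $y$, unless $\{x,y\}=\{a^i_s,b^c_s\}$, where
$s\in\{1,2\}$ and $c$ is a cell of block $i$.
\end{lemma}
\emph{Proof.} Suppose first that $x,y$ lie in different blocks $i,j$. If both
are in tails, choose $u\in\{a^i_1,a^i_2\}$ not adjacent to $x$ and
$v\in\{a^j_1,a^j_2\}$ not adjacent to $y$, and take $x$-$v$-$u$-$y$. Otherwise
we may assume that $x$ is a key of a cell $c$ and $y$ is in a foreign tail.
Then take $x$-$b^c_3$-$b^c_1$-$m^c_1$-$a^i_1$-$y$.

Now let $x,y$ lie in one block. Let $a_3$ denote the vertex $m_1$ of some cell
of $C$ in another block. For each $c\in C$ in the block of $x,y$, let $m^c_3$
denote its key in $K$, and put $E_c=D_c\cup\{m^c_3\}$. By (P3), the three
paths $a_s$-$m^c_s$-$b^c_s$ form a prism. If $x,y$ lie in one such prism, and
they are not the excluded pair, then one of the following paths joins them,
where $\{s,h,k\}=\{1,2,3\}$:
\begin{center}
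$a_s$-$m_s$-$b_s$-$b_h$, \qquad $m_s$-$a_s$-$a_h$-$m_h$,\\
$a_s$-$a_k$-$m_k$-$b_k$-$b_h$-$m_h$, \qquad
$b_s$-$b_k$-$m_k$-$a_k$-$a_h$-$m_h$.
\end{center}

In the remaining case $x\in\{m^c_s,b^c_s\}$ and
$y\in\{m^{c'}_{s'},b^{c'}_{s'}\}$ with $c\ne c'$. For $h=1,2,3$, let $Q_h(x)$
be the chordless path from $x$ to $a_h$ with interior in $E_c$. If $x=m^c_s$,
its length is $1$ for $h=s$ and $4$ otherwise. If $x=b^c_s$, its length is $2$
for $h=s$ and $3$ otherwise. Define $Q_h(y)$ likewise, and note that $E_c$ is
anticomplete to $E_{c'}$. If $s\ne s'$, let $h$ be the third index, and
consider $Q_s(x)\cup Q_s(y)$ and $Q_h(x)\cup Q_h(y)$. If $s=s'$, let $h,k$ be
the other two indices, and consider $Q_h(x)\cup Q_h(y)$ and
$Q_h(x)\cup Q_k(y)$, the latter with the edge $a_ha_k$. In both cases we get
two chordless paths from $x$ to $y$ of different parities. $\Box$

\medskip
For example, take three blocks, each with one cell $c_i$ that has one key
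$r_i$. Put $L_1(c_i)=\{r_{i+1}\}$, $L_2(c_i)=\{r_{i+2}\}$ and
$L_3(c_i)=\emptyset$, with indices modulo $3$. By Lemmas~\ref{lem:aprime}
and~\ref{lem:core} and (P4), this gives a graph in ${\cal A}'$ with $24$
vertices and no even pair, contrary to Conjecture~\ref{conj:er}. The example
also contradicts Hougardy's conjecture (see \cite{AIM}) that every minimal
graph outside the strict quasi-parity class is an odd hole, an antihole or the
line-graph of a bipartite graph. Indeed line-graphs are claw-free, so those in
${\cal A}'$ are perfectly contractile \cite{LM98}.


\section{Contraction sequences}
\label{sec:contract}

Say that a set $R$ of keys \emph{opens} a scheme if its cells can be listed in
such a way that each cell $c$ has a lock $L_s(c)$, with $s\in\{1,2\}$, in
which every key is in $R$ or belongs to an earlier cell.

\begin{lemma}\label{lem:open}
Let $H$ be an induced subgraph of $G(\Sigma)$. Let $R$ consist of:
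\begin{itemize}
\item[(i)] the keys that have no vertex in $H$;
\item[(ii)] both keys of every cell that has two keys in $H$;
\item[(iii)] for each block whose spare key meets $H$, at most one further
key, which belongs to a cell of that block.
\end{itemize}
If $R$ opens $\Sigma$, then $H$ is even-contractile.
\end{lemma}
\emph{Proof.} We will contract even pairs until the graph is in $\cal A$, and
then apply Theorem~\ref{thm:mt}. When we contract $x$ \emph{into} $y$, the new
vertex keeps the name $y$, and $x$ disappears. The words head, tail and block
refer to what remains of them.

We use two kinds of operations. One is to contract a vertex of a block into a
vertex of the head of that block, outside the spare key. The other is to
delete a vertex that is dominated by a non-neighbour, which is an even-pair
contraction. These operations destroy no edge between remaining vertices and
create no edge between tail vertices. So the heads and tails always form a
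layout that satisfies (P1) and (P2). The remaining vertices of a spare key are
always twins. New edges inside a block come only from contractions in that
block.

\begin{claim}\label{clm:path}
At any stage, let $P$ be a chordless path of length at least $3$ with both
ends in $Y_i$. Then every vertex of $P$ outside block $i$ lies in a tail, and
its two neighbours on $P$ are in $Y_i$.
\end{claim}
\emph{Proof.} No vertex of $P$ is adjacent to both ends. So $P$ misses the
other heads, and by (P1) it has at most one vertex in each foreign tail.
$\Box$

\medskip
Call a key \emph{free} if each of its remaining vertices is adjacent to all
vertices outside its block. A key with no remaining vertex is free, and a free
key stays free. If all keys of $L_s(c)$ are free, then $b^c_s$, if it remains,
is complete to every foreign head. Call block $i$ \emph{bare} if $H$ contains
neither $a^i_1$ nor $a^i_2$.

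\medskip
\emph{Step 1: bare blocks.} Treat each bare block $i$ as follows. As long as
$Y_i$ has two keys that belong to cells, contract one into the other. If one
such key is left and the spare key meets $H$, contract a vertex of the spare
key into it.

Each of these pairs is even. Indeed, let $P$ be a chordless path of length at
least $3$ between its two vertices. The path has no edge inside $Y_i$, because
such an edge joins twins. In a tail of block $i$, only $b_3$ has neighbours in
$Y_i$. So by Claim~\ref{clm:path}, $P$ alternates between $Y_i$ and the tails,
and it is even.

Now $Y_i$ is a clique. If some $y\in Y_i$ has a non-neighbour $d$ outside the
block, then $y$ is adjacent to all other head vertices and, by (P1), to the
rest of the tail of $d$. So $y$ dominates $d$, and we delete $d$. After these
deletions all keys of block $i$ are free.

\medskip
\emph{Step 2: the keys of $R$.} Consider the blocks that are not bare. For
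each cell as in (ii), contract one key $x$ into the other key $y$. For each
key $y$ as in (iii), contract a vertex $x$ of the spare key into $y$.

To see that $\{x,y\}$ is even, let $P$ be a chordless path of length at least
$3$ from $x$ to $y$. Each neighbour of $x$ in its block is adjacent to $y$ or
is a twin of $x$. So the second vertex of $P$ is outside the block, and by
(P2) the path cannot contain both $a_1$ and $a_2$. It does not contain two
twins either, so it has no edge inside the head. Cut $P$ at its head vertices.
By Claim~\ref{clm:path}, each piece has length $2$ or is of the form
$a_s$-$m_s$-$b_s$-$b_3$-$r$, where $r$ is a key. So $P$ is even.

By (S2), each vertex outside the block is adjacent to $x$ or $y$, so the
contraction makes $y$ free. At the end of this step all keys of $R$ are free,
and every cell has at most one remaining key.

\medskip
\emph{Step 3: the cells.} Go through the list of cells given by the
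hypothesis, skipping those in bare blocks. For each cell $c$, we will make its
key disappear and ensure that at most six of the seven vertices of
$D_c\cup\{a_1,a_2\}$ remain. Thus, when we reach $c$, all keys of $L_1(c)$ or
all keys of $L_2(c)$ are free. At that moment no vertex of $D_c$ has gained a
neighbour in its block. Let $r$ be the key of $c$, if one remains. Its only
possible neighbours in the block are $b_3$ and, because of Step 2, vertices of
the spare key. In the latter case $r$ dominates them, so a chordless path
cannot go from $r$ to one of them and continue.

Suppose that all seven vertices remain, and say that the keys of $L_1(c)$ are
free. A chordless path of length at least $3$ from $b_1$ to $a_1$ misses $m_1$
and the foreign heads, since their vertices are adjacent to both ends. So it
is $b_1$-$b_2$-$m_2$-$a_2$-$a_1$, or $b_1$-$b_3$-$r$-$t$-$a_1$ with $t$
outside the block. Hence $\{a_1,b_1\}$ is even, and we contract $b_1$ into
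$a_1$. Now $a_1$ is adjacent to $b_3$, so every chordless path from $r$ to
$a_1$ has length $2$. We contract $r$, if it exists, into $a_1$.

Suppose instead that one of the seven vertices is missing. Up to symmetry,
$a_1$ remains and one of $a_2,m_2,b_2,b_3$ is missing. Then a chordless path
from $r$ to $a_1$ has length $2$ or is $r$-$b_3$-$b_1$-$m_1$-$a_1$. Again we
contract $r$, if it exists, into $a_1$.

\medskip
\emph{Step 4: spare keys.} In a block that is not bare, the head now lies in
the union of $\{a_1,a_2\}$ and the spare key. As long as a vertex $z$ of the
spare key is not adjacent to some remaining $a_s$, contract $z$ into $a_s$.
This pair is even, because every neighbour of $z$ is a twin of $z$ or is
adjacent to $a_s$.

\medskip
In the resulting graph $H^*$, the union of the heads is a clique. By
Lemma~\ref{lem:aprime} and \cite{CRST,FU}, $H^*$ is perfect. Suppose that it
contains a prism or an antihole of length at least $6$, say $F$. By item 3 of
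Lemma~\ref{lem:solid}, $F$ meets only one tail $D_c$. A vertex of a foreign
head has at most one non-neighbour in $F$, so it is not in $F$. A head vertex
with no neighbour in $D_c$ is not in $F$ either, since its neighbours in $F$
form a clique. So the only possible head vertices of $F$ are $a_1,a_2$ of the
block of $c$, or a single key if that block is bare. By Step 3, $F$ has at
most six vertices. Hence $F=\overline{C_6}$, and $F$ contains $m^c_1$ or
$m^c_2$. But these have at most two neighbours in their block, whereas
$\overline{C_6}$ is cubic. So $H^*\in{\cal A}$, and the lemma follows. $\Box$


\section{Recognition of quasi-parity graphs}
\label{sec:qp}

\emph{Proof of Theorem~\ref{thm:qp}.} Quasi-parity graphs are Berge
\cite{Mey}, and even pairs of Berge graphs can be tested in polynomial time.
So both recognition problems are in coNP: for a Berge graph, a negative answer
is certified by an induced subgraph.

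Let $\varphi$ be an instance of {\sc $3$-Satisfiability}, with variables
$x_1,\ldots,x_p$ and clauses $C_1,\ldots,C_n$, each on three distinct
variables. We may assume that $p\ge4$, $n\ge4$ and $n$ is even. We build a
graph $G\in{\cal A}'$ with $\omega(G)\le7$ that is perfectly contractile if
$\varphi$ is unsatisfiable, and is not a quasi-parity graph otherwise. This
proves all the hardness statements.

The scheme $\Sigma$ has three blocks and no spare key. The first block has a
cell for each variable, with two keys $x_k,\overline x_k$. Each clause $C_j$
has a cell with one key $r_j$; this cell is in the second block if $j$ is odd
and in the third if $j$ is even. Every variable cell has $L_1=\{r_1\}$ and
$L_2=\{r_2\}$. For the cell of $C_j$, the lock $L_1$ is the set of literals of
$C_j$, and $L_2=\{r_{j+1}\}$, with indices modulo $n$. All locks $L_3$ are
empty. Conditions (S1) and (S2) hold. Let $G=G(\Sigma)$, which is in
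${\cal A}'$ by Lemma~\ref{lem:aprime}. A clique meets at most one tail. It has
at most three vertices in the block of that tail and at most two in each other
block, so $\omega(G)\le7$.

Suppose that $\varphi$ is unsatisfiable, and let $H$ be an induced subgraph of
$G$. Let $R$ consist of the keys in (i) and (ii) of Lemma~\ref{lem:open}. Each
variable has at least one literal in $R$, so some assignment has all its false
literals in $R$. Hence some clause $C_j$ has all its literals in $R$. List the
cells of $C_j,C_{j-1},\ldots,C_{j+1}$ in this cyclic order, and then the
variable cells. This shows that $R$ opens $\Sigma$. So $H$ is
even-contractile, and $G$ is perfectly contractile.

Suppose that $\varphi$ has a satisfying assignment. Let $K$ be obtained from
$V(G)$ by removing the false literals. Then $K$ is a core, and each lock
$L_1(c),L_2(c)$ has a key in $K$. By Lemma~\ref{lem:core} and (P4), $G[K]$ has
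no even pair.

To show the same for the complement, it is enough to check that each edge $uv$
of $G[K]$ is the middle edge of a chordless path $v'$-$u$-$v$-$u'$ of $G[K]$,
for then $u$-$u'$-$v'$-$v$ is chordless in the complement. If $u,v$ are in
different heads, take for $u'$ a vertex $m_1$ or $m_2$ of the block of $u$
that is not adjacent to $u$, and choose $v'$ likewise in the block of $v$.
Every other edge lies in a prism $P(r,t)$ inside $K$, and hence in a hole of
length $6$. This is clear for an edge inside a block. So let $u\in Y_i$, and
let $v$ be in a foreign tail. If $u$ is a key, use $P(u,v)$. Otherwise, since
$p,n\ge4$, each lock misses all keys of some cell of block $i$. So $v$ is
adjacent to a key $r\in K\cap Y_i$, and we use $P(r,v)$. Thus $G$ is not a
quasi-parity graph. $\Box$


\section{Recognition of perfectly contractile graphs}
\label{sec:pc}

Consider a sentence
\[
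\Phi:\qquad \forall x_1\ldots\forall x_p\ \exists y_1\ldots\exists y_q\
\varphi ,
\]
where $p\ge0$, $q\ge1$, and $\varphi$ is a conjunction of clauses
$C_1,\ldots,C_n$, each with three literals on distinct variables. Deciding
whether $\Phi$ is true is $\Pi_2^p$-complete \cite{Sto,Wra}, and it is
NP-complete when $p=0$. In our reduction, the choice of an induced subgraph
gives values to the $x_k$, and the choice of contractions gives values to
the~$y_k$.

Define a scheme $\Sigma_\Phi$ as follows. For each $x_k$ there is a block with
one cell, which has two keys $x_k,\overline x_k$. For each $y_k$ there is a
block with two cells, whose keys are $y_k$ and $\overline y_k$ respectively,
and with a spare key $Z_k$. We call all these cells \emph{variable cells}.
Every other block has one cell with one key, and we give the cell and its key
the same name. These cells are the \emph{gates} and the \emph{guards}. The
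gates and their first two locks are given in the following table, where
$C_j=\ell_j^1\vee\ell_j^2\vee\ell_j^3$.
\begin{center}
\begin{tabular}{ll|c|c}
Gate & & $L_1$ & $L_2$\\ \hline
\rule{0ex}{2.6ex}$e_j$ & $(1\le j\le n)$ & $\{\ell_j^1\}$ & $\{\ell_j^2\}$\\
$f_j$ & $(1\le j\le n)$ & $\{e_j\}$ & $\{\ell_j^3\}$\\
$g_1$ & & $\{f_1,\ldots,f_n\}$ & $\{Z_1\}$\\
$g_k$ & $(2\le k\le q)$ & $\{g_{k-1}\}$ & $\{Z_k\}$\\
$o_s$ & $(1\le s\le 3)$ & $\{g_q\}$ & $\{Z_1\}$
\end{tabular}
\end{center}
Each gate $c$ has its own guard $c^*$, and $L_3(c)=\{c^*\}$. Every variable
cell and every guard has $L_s=\{o_s\}$ for $s=1,2,3$. Conditions (S1) and (S2)
hold. So $G_\Phi=G(\Sigma_\Phi)$ is in ${\cal A}'$, and it has $O(n+p+q)$
vertices.

\begin{lemma}\label{lem:true}
If $\Phi$ is true, then $G_\Phi$ is perfectly contractile.
\end{lemma}
\emph{Proof.} Let $H$ be an induced subgraph of $G_\Phi$. We look for a set
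$R$ as in Lemma~\ref{lem:open} that opens $\Sigma_\Phi$. It is enough to begin
a valid list that includes $o_1,o_2,o_3$. We can then continue with the
variable cells and the guards, and finish with the remaining gates in the
order of the table, using their locks $L_1$.

Let $R_0$ consist of the keys in (i) and (ii). If some $Z_k$ is in $R_0$, take
$R=R_0$ and begin with $g_k,\ldots,g_q,o_1,o_2,o_3$. So assume that every
$Z_k$ meets $H$. Each variable $x_k$ has a literal in $R_0$; choose one and
make it true. Extend this to an assignment that satisfies $\varphi$. Let $R$
be obtained from $R_0$ by adding the true literal of each $y_k$, as (iii)
allows. Every clause has a literal in $R$. So we can list each $f_j$, preceded
by $e_j$ if $\ell^3_j\notin R$, and then $g_1,\ldots,g_q,o_1,o_2,o_3$. $\Box$

\begin{lemma}\label{lem:false}
Let $\alpha$ be an assignment of $x_1,\ldots,x_p$ that does not extend to an
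assignment satisfying $\varphi$. Let $H$ be obtained from $G_\Phi$ by deleting
the $p$ literals that $\alpha$ makes true. Then $H$ is not even-contractile.
\end{lemma}
\emph{Proof.} Fix a sequence of even-pair contractions that starts from $H$.
We view each vertex of each graph of the sequence as a stable set of $H$,
called a \emph{bag}. Two bags are adjacent when $H$ has an edge between them.
Let $[v]$ denote the bag that contains $v$.

Let $U_k=\{a_1,a_2,y_k,\overline y_k\}$, taken in the block of $y_k$. Make the
variable $y_k$ true if some bag of the sequence meets both $U_k$ and $Z_k$,
and the first such bag contains the key $y_k$. Make it false otherwise.
Together with $\alpha$, this gives an assignment under which some clause $C_j$
is false.

Call \emph{firm} the false literals, the spare keys, the variable cells and
the guards. Going down the table, call a gate firm if each of its locks
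$L_1,L_2$ contains a firm key. Then $e_j$ and $f_j$ are firm, and hence so are
$g_1,\ldots,g_q,o_1,o_2,o_3$. It follows that each of the three locks of a
firm cell contains a firm key. Moreover, no lock of a firm cell contains a
true literal, because a lock that contains a literal has size one.

Let $W$ be the union of the tails of the firm cells. Let $K$ be the set of
vertices of $H$ that lie in the blocks of the firm cells and not in a spare
key. Then $K$ is a core. Every other vertex of $H$ lies in a spare key or in
the block of a gate that is not firm. The \emph{trace} of a bag is the set of
its vertices that lie in $W$ or in a head.

Call a graph of the sequence \emph{clean} if each vertex of $W$ is a bag by
itself and no bag contains two vertices of $K$. A clean graph is not a clique,
since $W$ is not a clique. So it suffices to prove by induction that all
graphs of the sequence are clean. This holds for $H$. Suppose that it holds up
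to and including some graph $H^*$. The next two claims concern these clean
graphs.

\begin{claim}\label{clm:trace}
Two bags with non-empty traces are adjacent only if $H$ has an edge between
their traces.
\end{claim}
\emph{Proof.} Consider the first contraction after which this fails. It merges
a bag $X$ of empty trace with a bag $X'$ of non-empty trace, and some bag
$X''$ of non-empty trace is adjacent to $X$ but not to $X'$. By cleanness,
$X'$ misses $W$. So does $X''$, since $X$ is anticomplete to $W$. As $X',X''$
are not adjacent, their traces lie in one head. Let $t$ be the vertex $m_1$ of
a guard in another block. Then $X'$-$[t]$-$X''$-$X$ is a chordless path of
length $3$, so the contracted pair was not even. $\Box$

\begin{claim}\label{clm:choice}
For each $k$, the vertices of $U_k$ whose bags meet $Z_k$ form a clique
of~$H$.
\end{claim}
\emph{Proof.} Consider the first contraction after which this fails. It merges
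a bag $X$ that meets $Z_k$ with a bag $[u']$, where $u'\in U_k$, and some
$u\in U_k$ not adjacent to $u'$ has a bag that already meets $Z_k$. By
cleanness, the trace of $X$ is one vertex of $Z_k$. The block contains an even
chordless path $Q$ from $u$ to $u'$: either one path of the form
$a_s$-$m_s$-$b_s$-$b_3$-$r$ with $r\in\{y_k,\overline y_k\}$, or two such
paths joined at $a_1$. The vertices of $U_k$ on $Q$ are pairwise non-adjacent.
So, before the contraction, $[u]$ is the only bag of a vertex of $Q$ that
meets $Z_k$. By Claim~\ref{clm:trace}, $X$ followed by the bags of $Q$ is a
chordless path. It is odd and ends at $[u']$, a contradiction. $\Box$

\begin{claim}\label{clm:copy}
In $H^*$, the bags of the vertices of $K$ induce a copy of $H[K]$, and every
firm key has a vertex $v$ such that the trace of $[v]$ is $\{v\}$.
\end{claim}
\emph{Proof.} Let $v\in K$. By cleanness, the trace of $[v]$ is $\{v\}$, or it
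is $\{v,z\}$ with $v\in U_k$ and $z\in Z_k$. In the latter case, by
Claim~\ref{clm:choice} and the definition of the assignment, $v$ is $a_1$,
$a_2$ or a true literal. So $v$ is already adjacent in $H$ to all vertices of
$K$ outside its block. Inside the block, $z$ creates no new adjacency between
bags that meet $K$, by Claim~\ref{clm:choice}. With Claim~\ref{clm:trace},
this proves the first assertion, and the second for firm keys other than spare
keys. Finally, $Z_k$ has three vertices and a clique in $U_k$ has at most two.
So the bag of some vertex of $Z_k$ misses $U_k$. $\Box$

\medskip
It remains to show that the contraction applied to $H^*$ gives a clean graph.
By Claims~\ref{clm:trace} and~\ref{clm:copy}, the odd paths provided by
Lemma~\ref{lem:core}, and by (P4) for suitable vertices of firm keys, are
still chordless in $H^*$. So no two bags that meet $K$ form an even pair.

Now let $d\in D_c$, where $c$ is a firm cell of block $i$, and let $X$ be a
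bag that misses $K$ and is not adjacent to $[d]$. We must find an odd
chordless path between them. In the paths below we write $v$ for $[v]$, and
the non-adjacencies between bags of non-empty trace come from
Claims~\ref{clm:trace} and~\ref{clm:copy}.

\emph{Case 1: the trace of $X$ is empty.} Then $X$ consists of tail vertices
of gates that are not firm. So $X$ is anticomplete to $D_c$ and adjacent to
$a^i_1$ and $a^i_2$. The key $v$ in $L_3(c)$ is $c^*$ or $o_3$. It is firm and
occurs only in locks of firm cells, so it is adjacent to $X$. With
$\{s,h\}=\{1,2\}$, the paths
\begin{center}
$X$-$a_s$-$m_s$-$b_s$, \qquad $X$-$a_h$-$m_h$-$b_h$-$b_s$-$m_s$, \qquad
$X$-$v$-$b_1$-$b_3$
\end{center}
cover all choices of $d$.

\emph{Case 2: the trace of $X$ meets $Y_i$.} Then $i$ is the block of some
$y_k$, the trace is one vertex of $Z_k$, and $X$ is anticomplete to $D_c$. If
$d=b_s$, let $v$ be a vertex of a firm key in $L_s(c)$ as in
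Claim~\ref{clm:copy}, and take $X$-$v$-$b_h$-$b_s$ with $h\ne s$. If $d=m_s$,
let $r$ be the key of $c$ and let $t$ be the vertex $m_1$ of a guard. By
Claim~\ref{clm:choice}, $X$ is not adjacent to both $a_s$ and $r$. So one of
$X$-$t$-$a_s$-$m_s$ and $X$-$t$-$r$-$b_3$-$b_s$-$m_s$ is chordless.

\emph{Case 3: the trace of $X$ meets a head $Y_h$ with $h\ne i$.} Since $X$ is
not adjacent to $d$, its trace is a single vertex, which is the key of a gate
that is not firm or a vertex of some $Z_k$. In the first case let $v=a^h_1$.
In the second, let $v$ be one of $y_k,\overline y_k$ whose bag misses $Z_k$.
In both cases $[v]$ is not adjacent to $X$, and $v$ is adjacent to $d$, by
(P2) or (S2). Let $t$ be the vertex $m_1$ of a guard outside blocks $i$ and
$h$, and take $X$-$t$-$v$-$d$.

So the next graph is clean, which completes the proof. $\Box$

\medskip
\emph{Proof of Theorems~\ref{thm:pc} and~\ref{thm:ec}.} Even-pair contractions
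keep a Berge graph Berge \cite{FU,CRST}. So a proposed contraction sequence of
a Berge graph can be checked in polynomial time, and deciding whether a Berge
graph is even-contractile is in NP. A graph is perfectly contractile if and
only if it is Berge and every induced subgraph has such a sequence ending with
a clique. So this property is in $\Pi_2^p$. By Lemmas~\ref{lem:true}
and~\ref{lem:false}, $G_\Phi$ is perfectly contractile if and only if $\Phi$
is true. This proves Theorem~\ref{thm:pc}.

Now let $p=0$. Then $G_\Phi$ is perfectly contractile if $\varphi$ is
satisfiable. Otherwise $G_\Phi$ itself is not even-contractile, by
Lemma~\ref{lem:false}. This gives the NP-hardness in Theorem~\ref{thm:ec}.
Given an algorithm as in the second part of that theorem, we could decide
whether $\varphi$ is satisfiable by running it on $G_\Phi$ up to its time
bound and checking its output. $\Box$


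\section{Bipartisan graphs}
\label{sec:bip}

\emph{Proof of Theorem~\ref{thm:bip}.} We define a graph $G$ by a layout with
twelve tails $D_i=\{d_i^1,\ldots,d_i^6\}$ and twelve heads
$Y_j=\{y_j^1,\ldots,y_j^6\}$, with subscripts modulo $12$. Each tail induces a
hole, with its vertices in the given order. Each head induces the complement
of such a hole. For $s=1,\ldots,6$:
\begin{itemize}
\item if $j=i+s$, put all edges between $D_i$ and $Y_j$ except $d_i^sy_j^1$,
and say that $D_i$ and $Y_j$ are \emph{close};
\item if $j=i+6+s$, put only the edge $d_i^1y_j^s$ between them, and say that
they are \emph{far}.
\end{itemize}
Each head is close to six tails, and each tail is close to six heads. The map
$d_i^s\mapsto y_{6-i}^s$, $y_j^s\mapsto d_{-j}^s$ is an isomorphism from
$\overline G$ to $G$, and it exchanges heads and tails.

\begin{claim}\label{clm:bip}
Every solid induced subgraph $F$ of $G$ is a head or a tail. Consequently $G$
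is bipartisan.
\end{claim}
\emph{Proof.} By Lemma~\ref{lem:solid}, $F$ and $\overline F$ are
$2$-connected. Suppose that $F$ meets two tails. By Lemma~\ref{lem:layout}, it
meets exactly one head $Y_j$. It meets no tail far from $Y_j$, since at most
one edge of $F$ could leave that tail. Close tails are tight, so $F$ has at
most one vertex in each. The neighbourhood of such a vertex in $Y_j$ is $Y_j$
or $Y_j\setminus\{y_j^1\}$. So one of them dominates another in $F$, a
contradiction. Hence $F$ meets at most one tail and, by complementation, at
most one head. If it meets both, then $F$ or $\overline F$ has at most one
edge between them, which is impossible. So $F$ lies in one head or tail, and
then it is all of it.

It follows that $G$ contains no odd hole and no long prism, and that every
$C_6$ in $G$ is disjoint from every $\overline{C_6}$. The double diamond and
$L(K_{3,3}\setminus e)$ have eight vertices, and each contains both $C_6$ and
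$\overline{C_6}$. So $G$ contains neither. As $G$ is self-complementary, it is
bipartisan. $\Box$

\begin{claim}
$G$ has no even pair.
\end{claim}
\emph{Proof.} For $d=d_i^s$ put $\lambda(d)=y_{i+s}^1$. This vertex is
adjacent to all of $D_i$ except $d$. We join any two non-adjacent vertices by
a chordless path of length $3$. If both are in one head, there is such a path
inside that head. If $d,d'$ are in one tail, take
$d$-$\lambda(d')$-$\lambda(d)$-$d'$.

Let $d,d'$ be in different tails. Some head is close to the tail of $d$ and
far from that of $d'$, and it has a vertex $y$ adjacent to $d$ and not to
$d'$. Likewise, another head has a vertex $y'$ adjacent to $d'$ and not to
$d$. Take $d$-$y$-$y'$-$d'$.

Finally, let $y\in Y_j$ and $d\in D_i$. If $Y_j$ and $D_i$ are far, then $d$
has a neighbour $d'\in D_i$ that is not adjacent to $y$; take
$y$-$\lambda(d)$-$d'$-$d$. If they are close, let $y'$ be a non-neighbour of
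$y$ in $Y_j$, and let $t$ be a vertex of another tail that is complete to
$Y_j$; take $y$-$t$-$y'$-$d$. $\Box$

\begin{claim}
$G$ has no odd pair of maximal cliques.
\end{claim}
\emph{Proof.} Let $K_1,K_2$ be disjoint maximal cliques. It suffices to find
two non-adjacent vertices of $K_1\cup K_2$ with a common neighbour outside
$K_1\cup K_2$. The two cliques meet at most two tails. So if $K_1\cup K_2$ has
two non-adjacent vertices in one head, then some tail close to that head
provides the common neighbour.

Otherwise $K_1\cup K_2$ meets each head in a clique, hence in at most three
vertices. No maximal clique lies in a tail, so $K_2$ has a head vertex $y$. By
the maximality of $K_1$, some $d\in K_1$ is not adjacent to $y$, and $d$ must
be in a tail. Choose a head that is close to this tail and does not contain
$y$. It has at least five common neighbours of $y$ and $d$, and one of them is
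outside $K_1\cup K_2$. $\Box$

\medskip
The three claims prove the theorem. $\Box$


\section{Conclusion}

The table below gives the complexity of deciding each property (rows) for
inputs from each class (columns). The suffix ``-c'' means complete. The last
column follows from Theorem~\ref{thm:mt}.

\begin{center}
\begin{tabular}{l|c|c|c|c|}
 & All graphs & Berge graphs & ${\cal A}'$ & $\cal A$\\ \hline
\rule{0ex}{3ex}Perfectly contractile & $\Pi_2^p$-c & $\Pi_2^p$-c &
$\Pi_2^p$-c & trivial\\
Even-contractile & NP-hard & NP-c & NP-c & trivial\\
Strict quasi-parity & coNP-c & coNP-c & coNP-c & trivial\\
Quasi-parity & coNP-c & coNP-c & coNP-c & trivial\\ \hline
\end{tabular}
\end{center}

By Theorem~\ref{thm:qp}, recognizing perfectly contractile graphs is coNP-hard
already for $\omega\le7$. We do not know the smallest bound for which this
holds, nor whether the problem remains $\Pi_2^p$-complete when $\omega$ is
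bounded.


\begin{thebibliography}{99}

\bibitem{ACT} T.~Abrishami, M.~Chudnovsky, Y.~Tang. Even pairs in Berge graphs
with no balanced skew-partitions. arXiv:2305.00532, 2023.

\bibitem{AIM} American Institute of Mathematics. {\it Perfect Graphs}, list of
open problems, section ``Even pairs in Berge graphs''.
aimath.org/WWN/perfectgraph.

\bibitem{Ber} M.E.~Bertschi. Perfectly contractile graphs. {\it J. Combin.
Theory Ser.~B} 50 (1990), 222--230.

\bibitem{Bien} D.~Bienstock. On the complexity of testing for odd holes and
induced odd paths. {\it Discrete Math.} 90 (1991), 85--92. Corrigendum in 102
(1992), 109.

\bibitem{BMT} M.~Burlet, F.~Maffray, N.~Trotignon. Odd pairs of cliques. In
{\it Graph Theory in Paris}, Birkh\"auser, 2007. arXiv:1309.0449.

\bibitem{CCLSV} M.~Chudnovsky, G.~Cornu\'ejols, X.~Liu, P.~Seymour,
K.~Vu\v{s}kovi\'c. Recognizing Berge graphs. {\it Combinatorica} 25 (2005),
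143--186.

\bibitem{CRST} M.~Chudnovsky, N.~Robertson, P.~Seymour, R.~Thomas. The strong
perfect graph theorem. {\it Ann. of Math.} 164 (2006), 51--229.

\bibitem{CS} M.~Chudnovsky, P.~Seymour. Even pairs in Berge graphs. {\it J.
Combin. Theory Ser.~B} 99 (2009), 370--377.

\bibitem{Chv} V.~Chv\'atal. Star-cutsets and perfect graphs. {\it J. Combin.
Theory Ser.~B} 39 (1985), 189--199.

\bibitem{survey} H.~Everett, C.M.H.~de~Figueiredo, C.~Linhares~Sales,
F.~Maffray, O.~Porto, B.A.~Reed. Even pairs. In J.L.~Ram\'{\i}rez-Alfons\'{\i}n
and B.A.~Reed, eds., {\it Perfect Graphs}, Wiley, 2001, 67--92.

\bibitem{FU} J.~Fonlupt, J.P.~Uhry. Transformations which preserve perfectness
and $h$-perfectness of graphs. {\it Ann. Discrete Math.} 16 (1982), 83--95.

\bibitem{LM98} C.~Linhares~Sales, F.~Maffray. Even pairs in claw-free perfect
graphs. {\it J. Combin. Theory Ser.~B} 74 (1998), 169--191.

\bibitem{LMR97} C.~Linhares~Sales, F.~Maffray, B.A.~Reed. On planar perfectly
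contractile graphs. {\it Graphs Combin.} 13 (1997), 167--187.

\bibitem{LMR01} C.~Linhares~Sales, F.~Maffray, B.A.~Reed. Recognizing planar
strict quasi-parity graphs. {\it Graphs Combin.} 17 (2001), 745--757.

\bibitem{MT05} F.~Maffray, N.~Trotignon. Algorithms for perfectly contractile
graphs. {\it SIAM J. Discrete Math.} 19 (2005), 553--574. arXiv:1309.0435.

\bibitem{MT06} F.~Maffray, N.~Trotignon. A class of perfectly contractile
graphs. {\it J. Combin. Theory Ser.~B} 96 (2006), 1--19. arXiv:1309.0438.

\bibitem{Mey} H.~Meyniel. A new property of critical imperfect graphs and some
consequences. {\it European J. Combin.} 8 (1987), 313--316.

\bibitem{Sto} L.J.~Stockmeyer. The polynomial-time hierarchy. {\it Theoret.
Comput. Sci.} 3 (1976), 1--22.

\bibitem{Wra} C.~Wrathall. Complete sets and the polynomial-time hierarchy.
{\it Theoret. Comput. Sci.} 3 (1976), 23--33.

\end{thebibliography}
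\end{document}
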